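# Fibonacci Julia sets have zero area in degrees 4 and 6

Claude

*Autonomous unpublished manuscript*

## 1. What is and is not proved

Let ℓ ≥ 4 be even. Let f(z) = z^ℓ + c be the real polynomial with Fibonacci combinatorics, and K its filled Julia set. Nowicki and van Strien [NS] claimed that for all large ℓ:

1. ω(0) is a Cantor set of zero area;
2. {z : ω(z) ⊂ ω(0)} has positive area;
3. K has no interior.

**I do not prove claim 2, and I do not disprove it.** This paper therefore falls short of a proof of their main theorem. I know of no valid proof of it: the editor's note in [NS] records a gap found by Buff, and [Z] treats the question as open in November 2026.

Claims 1 and 3 are standard in every degree. The Cantor set ω(0) lies in ℝ, so it has zero area. Since ω(0) is infinite, there is no attracting or parabolic cycle. There is no Siegel disc, since its boundary would lie in the closure of the critical orbit, hence in ℝ. Claim 3 then follows from Sullivan's theorem. Almost every orbit in the Julia set approaches the postcritical set [M, Theorem 3.9], so claim 2 is equivalent to area(K) > 0.

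**Previous results.**

- Julia sets of positive area exist for certain non-real quadratic polynomials (Buff–Chéritat [BC], Avila–Lyubich [AL]).
- The analogue of claim 2 for length on ℝ holds for large ℓ (Bruin–Keller–Nowicki–van Strien [BKNS]).
- The Fibonacci Julia set has zero area for ℓ = 2 (Lyubich [L]; also Shishikura).
- It has zero area for ℓ = 4, by a computer-assisted proof of Zhang [Z] that follows Dudko–Sutherland [DS].

I know of no other degree in which the area has been determined.

**New results.**

**Theorem 1.** *For ℓ = 4 and ℓ = 6, the set K has zero area.*

The case ℓ = 6 appears to be new. For ℓ = 4, the proof replaces the computer verification in [Z] by a few inequalities that can be checked by hand.

The argument of [NS] rests on a drift towards the critical point of order log ℓ. Theorem 2, in §6, shows in every degree that the net inward gain over a full branch is bounded independently of ℓ. Any growing gain from one part of the branch is thus cancelled by the rest. Levin and Świątek [LS] found a cancellation of this kind for Feigenbaum maps. Theorem 2 does not determine the sign of the remaining drift.

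The drift viewpoint comes from [BKNS, NS], and the use of Herglotz functions comes from Epstein [E].

## 2. Quoted facts and the limit map

Put S₀ = 1, S₁ = 2, S_{n+1} = S_n + S_{n−1}, and d_n = f^{S_n}(0). Besides classical complex analysis, we use two facts.

**(F1) Combinatorics** [LM, KN, BKNS]. For large n, d_n d_{n+2} < 0. The maximal open interval around c on which f^{S_n−1} is monotone contains f(d_{n+1}). It is mapped diffeomorphically onto the interval between d_{n−2} and d_{n−4}.

**(F2) Convergence of renormalization** [B, S]. The ratios |d_{n+1}/d_n| converge to some α ∈ (0,1). The maps x ↦ f^{S_n}(d_n x)/d_n converge uniformly near 0 in ℝ to a non-constant function.

Fact (F2) goes back to the renormalization part of [NS], which is independent of its area argument. The same theory is used in [Z].

Put a = α². All critical values of the iterates of f are real. So the inverse ψ_n of the diffeomorphism in (F1) extends univalently to the plane slit along the rest of the real axis. It maps the upper half-plane into the upper or the lower half-plane. Define

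$$\iota_n(y)=\frac{\psi_n(d_ny)-c}{d_{n+1}^{\ell}}.$$

Then ι_n(1) = 0 and ι_n(d_{n+2}/d_n) = 1. With the principal root,

$$\psi_{n+2}(d_ny)=\psi_{n+1}\big(d_{n+1}\,\iota_n(y)^{1/\ell}\big).\tag{1}$$

Indeed, f^{S_{n+2}−1} sends both sides to d_n y, and both sides equal c at y = d_{n+2}/d_n. So (1) holds on any domain containing that point on which both sides are holomorphic.

The functions −ι_n preserve the upper half-plane and are normalized at two real points, so they form a normal family. Fact (F2) identifies the limit. Thus ι_n → ι locally uniformly on

$$\mathbb C\setminus\big((-\infty,-1/a]\cup[1/a^2,\infty)\big).$$

The limit ι is univalent and decreasing on the real interval, with ι(1) = 0 and ι(−a) = 1. By (1), near [−a,1),

$$\iota(-y/a)=a^{-\ell/2}\,\iota\big(\iota(y)^{1/\ell}\big).\tag{2}$$

By the Herglotz representation, for each y₀ ∈ (−1/a, 1/a²) there is a positive measure μ on [−a,a²] such that

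$$\frac{\iota(y_0)-\iota(y)}{y-y_0}=\int\frac{d\mu(t)}{1-ty}.\tag{3}$$

On the real interval, such an integral is log-convex, and its logarithmic derivative is at least −a/(1+ay). Taking y₀ = 1 gives

$$\iota(y)=\frac{1-y}{1+a}\,m(y),\qquad m(y)=\int\frac{1+ta}{1-ty}\,d\nu(t),$$

where ν is a probability measure on [−a,a²]. Hence, if X = Re y ∈ (−1/a, 1/a²),

$$|m(y)|\le\max\Big\{\frac{1-a^2}{1+aX},\ \frac{1+a^3}{1-a^2X}\Big\}.\tag{4}$$

The second term is the larger one exactly when X ≥ −a.

## 3. Two estimates

In §§3–5, ℓ is 4 or 6.

**Lemma 1.** *We have ι(0) ≥ e^{−a}. Moreover a < 0.24 if ℓ = 4, and a < 0.41 if ℓ = 6.*

*Proof.* Write r = ι(0) ∈ (0,1) and ρ = r^{1/ℓ} = e^{−s}. The logarithmic derivative of (2) at 0 gives ℓ/a = −ρι′(ρ)/ι(ρ). Therefore

$$\frac{\ell}{a}\le\frac{\rho}{1-\rho}+\frac{a\rho}{1+a\rho}\le\frac{2\rho}{1-\rho^2}=\frac1{\sinh s}\le\frac1s .$$

So r = e^{−ℓs} ≥ e^{−a}. Also, (2) at y = a² gives 1 < a^{−ℓ/2} r.

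Differentiating (2) at −a gives −ι′(−a) = ℓa^{ℓ/2−1}. The function k(y) = (r − ι(y))/y has the form (3), and k(−a) = (1−r)/a. Hence

$$-\iota'(-a)=k(-a)-ak'(-a)\le\frac{1-r}{a(1-a^2)}.$$

Combining these facts,

$$\ell a^{\ell/2}(1-a^2)\le 1-r\le\min\{1-a^{\ell/2},\ 1-e^{-a}\}.$$

The first bound gives a ≤ 1/2 when ℓ = 4. When ℓ = 6 it gives 6a³ ≤ 1 + a²/(1+a) ≤ 3/2, so a < 0.63.

The second bound reads ℓa^{ℓ/2−1}(1−a²) ≤ (1−e^{−a})/a. On the ranges just found, the left side increases and the right side decreases. The inequality fails at a = 0.24 for ℓ = 4 (0.904… against 0.889…). It fails at a = 0.41 for ℓ = 6 (0.839… against 0.820…). ∎

In both degrees, then, a < 0.41 and κ := a^{ℓ/2}/(1+a) < 0.049. Define

$$Q(y)=\frac{a^{\ell/2}|\iota(y)|}{|y|^\ell}=\kappa\,\frac{|1-y|\,|m(y)|}{|y|^\ell}.$$

This is the limit of |z/f^{S_n}(z)|^ℓ, where f(z) = ψ_n(d_n y). We use the following notation:

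- B is the open disc with diameter (−0.9, 0.57);
- Δ = −B/a, which contains {|y| ≤ 4/3};
- H = {|y−1| ≤ η}, with η = 0.29 if ℓ = 4 and η = 0.202 if ℓ = 6;
- Γ = H ∪ [1, 4/3] ∪ {|y| = 4/3};
- γ = 0.505.

**Lemma 2.**

(a) *The map ι^{1/ℓ} sends the closure of B into the interior of H.*

(b) *Q < e^{−γℓ} on Γ.*

(c) *Q < 0.95 on the closure of Δ∖B.*

*Proof.* (a) We have m(−a) = 1 and m(0) ≥ (1+a)e^{−a}. Log-convexity gives m(0.57) ≥ m(0)^{1+0.57/a}, so

$$\iota(0.57)\ge0.43\,e^{-a}\big((1+a)^{1/a}/e\big)^{0.57}>0.26 .$$

The middle expression decreases in a and is about 0.2602 at a = 0.41. By (4),

$$\iota(-0.9)\le \frac{1.9(1-a)}{1-0.9a}\le1.9.$$

By the Schwarz lemma for slit planes, ι^{1/ℓ} maps B into the disc whose diameter is the image of (−0.9, 0.57). That image lies in (0.714, 1.175) if ℓ = 4, and in (0.7989, 1.113) if ℓ = 6.

(b) The threshold e^{−γℓ} exceeds 0.13 if ℓ = 4 and 0.048 if ℓ = 6. We apply (4) on each piece of Γ.

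- On |y| = 4/3 we have |m| ≤ 1.84. So Q ≤ 0.049·(7/3)·1.84·(3/4)^ℓ, which is below 0.067 and 0.038 respectively.
- On [1, 4/3] we have |m| ≤ 1.38, so Q < 0.023.
- On H we have Q ≤ 0.049·1.069·η / (X^ℓ(1 − 0.1681X)). The denominator increases with X there, and exceeds 0.223 at X = 1−η in both degrees. So Q is below 0.069 and 0.0475 respectively.

(c) On ∂B put s = |y|² = 0.513 − 0.33X. Then s < 1 and |1−y|² ≤ 7.07s − 2.1. The function (7.07s − 2.1)/s⁶ is largest at s = 2.52/7.07. This gives |1−y|/|y|^ℓ ≤ 14.4 on ∂B. Also |m| ≤ 1.32 there, so Q < 0.94.

On the closure of Δ, (4) gives |m| ≤ 1/0.43. So Q < 0.09 on the part where |y| ≥ 4/3. The maximum principle for ι(y)/y^ℓ covers the rest. ∎

## 4. An induced map

The conclusions of Lemma 2 are strict and concern compact sets. They therefore hold for all large n with ι, Q, Δ replaced by

$$\iota_n,\qquad Q_n(y)=\Big|\frac{d_{n+1}}{d_n}\Big|^\ell\frac{|\iota_n(y)|}{|y|^\ell},\qquad \Delta_n=\frac{d_{n-2}}{d_n}B.$$

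Fix a large n₀. For n ≥ n₀ set

$$E_n=f^{-1}\big(\psi_n(d_{n-2}B)\big),\qquad B_n=d_{n+1}\,\iota_n(B)^{1/\ell}.$$

On E_n put y_n(z) = f^{S_n}(z)/d_n ∈ Δ_n, so that z^ℓ = d_{n+1}^ℓ ι_n(y_n(z)). The sets E_n are neighbourhoods of 0 that shrink to 0. By (1),

$$f(E_{n+2})=\psi_{n+1}(B_n),\qquad f^{S_{n+1}}(E_{n+2})=B_n.\tag{5}$$

By Lemma 2(a), E_{n+1} ⋐ E_n and y_n(E_{n+1}) ⊂ H.

Points of E_n∖E_{n+1} are said to have *level* n. We have B_n ⋐ E_n. Since B ∩ H = ∅, all points of B_n have level n.

Define T = f^{S_n} on points of level n, and T = f outside E_{n₀}. The *T-times* of z are the cumulative numbers of f-iterates along its T-orbit, starting with 0. When speaking of T-times we ignore the countably many preimages of 0.

**Lemma 3.** *Let p ≥ b ≥ n₀, x ∈ E_p and 0 < k < S_p. Then one of the following holds.*

(i) *For some n ≥ b we have k ≥ S_{n+1}, f^{k−S_{n+1}}(x) ∈ E_{n+2} and S_p − k ≥ S_n. In particular f^k(x) ∈ B_n.*

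(ii) *For some p′ ∈ {b, b+1} and some k′ ≤ k with 0 < k′ < S_{p′}, we have f^{k−k′}(x) ∈ E_{p′}.*

*Proof.* Induct on p. If p ≤ b+1, then (ii) holds. Otherwise there are three cases.

- If k < S_{p−1}, use the inductive hypothesis for x ∈ E_{p−1}.
- If k = S_{p−1}, then (i) holds with n = p−2.
- If k > S_{p−1}, use the inductive hypothesis for f^{S_{p−1}}(x) ∈ B_{p−2} ⊂ E_{p−2}. ∎

Take b = n₀. In case (ii), f^k(x) lies in one of finitely many sets f^{k′}(E_{p′}). Their closures omit 0, because f^{S_{p′}−1} has no critical point on the closure of f(E_{p′}). Choose n₁ > n₀ so that E_{n₁} misses these sets. This has two consequences.

**(P1)** *If x ∈ E_p, 0 < k < S_p and f^k(x) has level n ≥ n₁, then (i) holds with this n.*

**(P2)** *If f^M(z) ∈ E_n with n ≥ n₁, then z has no T-time strictly between M and M + S_n.*

Statement (P2) is immediate if M is a T-time. Otherwise apply (P1) at the last T-time before M.

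### Tiles

The domain G = {|y| < 4/3}∖Γ is simply connected. On it define

$$\zeta_n(y)=e^{-\gamma}\,\Big|\frac{d_n}{d_{n+1}}\Big|\,\frac{y}{\iota_n(y)^{1/\ell}},\qquad\text{so that}\quad |\zeta_n|=e^{-\gamma}Q_n^{-1/\ell}.$$

This function has exactly one zero, which is simple. By Lemma 2(b), |ζ_n| > 1 near ∂G. So ζ_n maps V_n = {y ∈ G : |ζ_n(y)| < 1} conformally onto the unit disc.

The *tiles* of level n are the set U_n = d_{n+1} ι_n(V_n)^{1/ℓ} and its rotations by ℓ-th roots of unity. They lie in disjoint sectors. Their points have level n because V_n ∩ H = ∅.

**Lemma 4.** *Let U be a tile of level n ≥ n₁, and let W be a component of f^{−N}(U). Then one of the following holds.*

(A) *The map f^N : W → U is conformal, and N is a T-time of every z ∈ W.*

(B) *If z ∈ W and N is a T-time of z, then y_n(f^N(z)) ∉ B.*

*Proof.* Suppose (A) fails. Then there are z ∈ W, p ≥ n₀ and k ≤ N with 0 < k < S_p and f^{N−k}(z) ∈ E_p. This is clear if some point of W skips the time N. If instead f^N has a critical point in W, use the fact that 0 lies in every E_p.

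Put M = N − S_{n+1}. By (P1), M ≥ 0 and f^M(z) ∈ E_{n+2}. By (5), U = U_n and f^{M+1} = ψ_{n+1} ∘ f^N near z.

Since |ι_n| < 5 on G, we have U_n ⊂ {|w| < 1.5|d_{n+1}|}, which lies in the domain of ψ_{n+1}. So the identity f^{M+1} = ψ_{n+1} ∘ f^N holds throughout W.

Now let z′ ∈ W with y_n(f^N(z′)) ∈ B. Then f^N(z′) ∈ B_n, so f^M(z′) ∈ E_{n+2} by (5). By (P2), N is not a T-time of z′. ∎

**Lemma 5.** *There is ε > 0 with the following property. If N is a T-time of z and w = f^N(z) ∉ E_{n₁}, then the branch of f^{−N} sending w to z extends univalently to the disc D(w,ε).*

*Proof.* Put b = n₁+1, and take ε smaller than the distance from E_b to the complement of E_{n₁}. Let W be the component of f^{−N}(D(w,ε)) containing z. Suppose that 0 ∈ f^{N−k}(W) for some 1 ≤ k ≤ N.

Then f^k(0) ∉ E_b. Apply Lemma 3 to x = 0 with p large. Case (i) is excluded, so v = f^{k−k′}(0) ∈ E_{p′} for some p′ ∈ {b, b+1} and 0 < k′ < S_{p′}.

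By (P1), v lies in E_{p′+1} ∪ B_{p′}, which is compactly contained in E_{p′}. The connected set f^{N−k′}(W) contains v, and f^{k′} maps it into a disc of radius ε. Only finitely many k′ occur. So if ε is small enough, f^{N−k′}(W) ⊂ E_{p′}. By (P2), N is then not a T-time of z, a contradiction. ∎

## 5. Proof of Theorem 1

Choose a disc D = {|z| < R} containing E_{n₀} and T(E_{n₀}∖{0}), so large that |f(z)| ≥ 2|z| outside D. Put Φ(z) = log⁺(R/|z|), and write |·| for area. Define

- A_N = {z ∈ D : N is a T-time of z and f^N(z) ∈ E_{n₁}};
- A′_N = {z ∈ D : N is a T-time of z and f^N(z) ∈ D∖E_{n₁}}.

**Step 1: near 0, the drift is outward.** With δ = 0.005, we claim that

$$\int_{A_N}(\Phi\circ T-\Phi)\circ f^N\,dA\le-\delta\,|A_N|.\tag{6}$$

At a point of level n with coordinate y = y_n, we have Φ∘T − Φ = ℓ^{−1} log Q_n(y). If y ∉ B, this is at most −δ by Lemma 2(c). If y ∈ B∖V_n, it is at most −γ, because B ⊂ G.

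By Lemma 4, the integrand in (6) is therefore at most −δ outside the components W of type (A).

A component W of type (A) lies in A_N, apart from a countable set. Parametrize it conformally by ζ = ζ_n ∘ y_n ∘ f^N, which ranges over the unit disc. The integrand becomes log(1/|ζ|) − γ. Area on W becomes |h|² dA, where h = Σ h_k ζ^k is holomorphic. Then

$$\int\log\frac1{|\zeta|}\,|h|^2\,dA=\frac\pi2\sum_k\frac{|h_k|^2}{(k+1)^2}\le\frac\pi2\sum_k\frac{|h_k|^2}{k+1}=\frac12|W|.$$

Since γ − 1/2 = δ, this proves (6).

**Step 2: the other steps have finite total cost.** We claim that

$$\sum_N\int_{A'_N}(1+\Phi\circ T)\circ f^N\,dA<\infty.\tag{7}$$

Cover D by finitely many discs D_i of radius ε/3, centred in D. Since K is nowhere dense, D_i ∩ D contains a set P_i of positive area whose points all leave D for the first time after the same number e_i of iterates.

By Lemma 5, A′_N is covered by the sets g(D_i∖E_{n₁}), where g runs over the branches of f^{−N} that are univalent on the doubled disc 2D_i.

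Outside E_{n₁}, the map T is given by finitely many polynomials, so Φ∘T is integrable on D_i∖E_{n₁}. By Koebe's distortion theorem, the contribution of g to (7) is at most C|g(P_i)|, with C independent of N and g.

For fixed i, the sets g(P_i) are pairwise disjoint subsets of D. Indeed, different values of N give different exit times N + e_i, and different branches with the same N have disjoint images. This proves (7).

**Step 3: conclusion.** Let X_N(z) = Φ(f^t(z)), where t is the first T-time of z with t ≥ N. Then X_N ≥ 0. The difference X_{N+1} − X_N equals (Φ∘T − Φ)∘f^N on A_N ∪ A′_N and vanishes elsewhere in D. Summing, and using (6) and (7),

$$\delta\sum_N|A_N|\le\int_D\Phi\,dA+\sum_N\int_{A'_N}\Phi\circ T\circ f^N\,dA<\infty.$$

Also Σ|A′_N| < ∞ by (7). By the Borel–Cantelli lemma, almost every point lies in only finitely many of the sets A_N ∪ A′_N. Every point of K that is not a preimage of 0 lies in infinitely many of them. Hence |K| = 0. ∎

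## 6. A cancellation in every degree

Now let ℓ ≥ 4 be any even integer, and let 𝕊 = ℂ∖((−∞,−1] ∪ [1,∞)).

The function λ = log ι is univalent on 𝕊. It is the limiting inverse branch of f^{S_n}, written in the coordinate ℓ log z up to an additive constant. The number of levels by which the point d_n y lies deeper than d_n is measured by

$$\operatorname{depth}(y)=\frac{\log|y|}{\log\alpha}.$$

**Theorem 2.** *There is an absolute constant C₀ such that the following hold.*

(a) *If g is univalent on 𝕊 and its image has finite area, then*

$$\int_{\mathbb S}\log|y|\,|g'(y)|^2\,dA\ge-C_0|g'(0)|^2.$$

(b) *For every even ℓ ≥ 4, if g is univalent on λ(𝕊) and its image has finite area, then*

$$\int_{\mathbb S}\operatorname{depth}(y)\,|(g\circ\lambda)'(y)|^2\,dA\le52\,C_0\,|g'(\lambda(0))|^2 .$$

*Proof.* (a) Put y = tanh ξ, where ξ = s + iβ and |β| < π/2. Define

$$\varrho=\Big|\frac{(g\circ\tanh)'}{\cosh}\Big|^2,\qquad u=|\cosh\xi|^2\log|\tanh\xi|.$$

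The integral in (a) equals ∫uϱ. The function ϱ is subharmonic. It is integrable on {|s| ≥ log 2} because the image of g has finite area.

With q = cos 2β / cosh 2s we have u = −½ cosh 2s · (1+q) artanh q. If |s| ≥ log 2, then |q| ≤ 1/2, so (1+q) artanh q ≤ q + (4/3)q². On that set, therefore,

$$u\ge-\tfrac12\cos2\beta-\tfrac43e^{-2|s|}.\tag{8}$$

Choose a smooth function χ with 0 ≤ χ(s) ≤ (¼ − e^{−2|s|})⁺, with equality on the right for |s| ≥ 1. Put Ψ = χ(s) cos²β. We compare u with the Laplacian ∇²Ψ.

- For |s| ≥ 1, we have ∇²Ψ = −½ cos 2β − 2e^{−2|s|} ≤ u by (8).
- For log 2 ≤ |s| ≤ 1 and β = ±π/2, we have ∇²Ψ = 2χ < u by (8). The same then holds nearby.
- For |s| ≤ log 2 and |β| ≥ π/4, we have ∇²Ψ = 0 ≤ u.

So the negative part of u − ∇²Ψ is integrable and has compact support in the open strip. By Koebe's theorem, ∫(u − ∇²Ψ)ϱ ≥ −C₀|g′(0)|².

It remains to show that ∫ϱ∇²Ψ ≥ 0. The function Ψ is nonnegative and vanishes to second order on the edges of the strip. So standard compactly supported cut-offs of Ψ have uniformly bounded Laplacians. Each cut-off gives a nonnegative integral, since ϱ is subharmonic. Dominated convergence finishes the proof of (a).

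(b) By (3) with y₀ = 0, we have −ι′(y) = ∫(1−ty)^{−2} dμ(t). So at real y, the Schwarzian derivative Sι(y) is six times the variance of t/(1−ty) under a probability measure on [−a,a²]. In particular Sι ≥ 0 and Sι(0) ≤ 6a².

Taking the Schwarzian derivative of (2) at 0 gives

$$a^{-2}S\iota(0)\ge\tfrac12(1-\ell^{-2})\,\lambda'(0)^2+S\iota(0).$$

Therefore

$$\lambda'(0)^2\le\frac{12(1-\alpha^4)}{1-\ell^{-2}}\le52\log\frac1\alpha .$$

Now apply (a) to g∘λ and divide by log α. ∎
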